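\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pole}{{\bot\mkern-10mu\bot}}
\newcommand{\fv}[1]{\lVert#1\rVert}
\newcommand{\ds}[1]{\llbracket#1\rrbracket}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\neps}{\mathrel{\not\varepsilon}}
\newcommand{\N}{\mathcal N}
\newcommand{\Nat}{\mathcal N_{\mathrm{at}}}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\pow}{\mathcal P}
\newcommand{\Tult}{\mathcal T_{\mathrm{ult}}}
\newcommand{\ZFe}{\mathrm{ZF}_\varepsilon}
\newcommand{\sV}{{}^*V}
\newcommand{\res}{{\upharpoonright}}
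\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\bv}{bv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\trcl}{trcl}

\title{Higher-order completeness for characteristic Boolean algebras\\ in classical realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which higher-order theories the characteristic Boolean algebra $\gimel2$ of a classical realizability model can have. Krivine showed that $\gimel2$ always carries an ultrafilter, and we prove that this is the only constraint, at every finite order. Moreover, each Boolean algebra with at least two elements occurs as $\gimel2$ up to isomorphism. This extends Geoffroy's first-order completeness theorem and answers his question about the higher-order properties of $\gimel2$. The same methods show that, up to an elementary extension of the ground model, the models of ZF given by classical realizability are exactly the symmetric extensions.
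\end{abstract}

\section{Introduction}

\paragraph*{Classical realizability}
In classical realizability, a formula is interpreted by the programs that pass a family of tests, and it is deemed true if one of these programs is proof-like. Building on Griffin's typing of control operators \cite{griffin}, Krivine extended this interpretation to all of Zermelo--Fraenkel set theory \cite{kr01,kr12}. It yields models $\N$ of a non-extensional set theory, whose extensional collapses $\N_\in$ satisfy ZF. Forcing is a special case, but in general the axiom of choice fails in $\N_\in$. Karagila \cite{karagila} reproduced some of these failures with symmetric extensions, and raised the question of whether the two methods correspond.

\paragraph*{Characteristic Boolean algebras}
The difference with forcing is measured by a Boolean algebra $\gimel2$ living in $\N$, which is $\{0,1\}$ in the case of forcing. Its properties reflect the nondeterminism available to programs \cite{ge18}. Krivine built models in which it is atomless \cite{kr12}, and models in which it is finite; the four-element case underlies his program for the axiom of choice \cite{kr21}. Geoffroy \cite{ge22} then proved that every deductively closed first-order extension of the theory of Boolean algebras with at least two elements is the theory of $\gimel2$ for some pole.

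This completeness fails at second order, because $\gimel2$ always has an ultrafilter, even when choice fails \cite{kr14}. Geoffroy therefore asked which second- and higher-order properties of $\gimel2$ hold in all realizability models \cite[Section 7]{ge22}.

\paragraph*{Contribution}
We answer this question, and also that of Karagila.
\begin{itemize}
\item A higher-order theory is the theory of $\gimel2$ for some pole if and only if it is closed under modus ponens and contains every sentence that holds for all Boolean algebras with an ultrafilter in all symmetric extensions (Theorem~\ref{thm:main}). Hence ZFC proves that a property of $\gimel2$ is always realized if and only if ZF derives this property from the existence of an ultrafilter (Corollary~\ref{cor:provable}).
\item Given a symmetric extension $W$, and in $W$ a Boolean algebra $B\ne\{0,1\}$ with an ultrafilter, there is a realizability model with both $\N_\in\cong W$ and $\gimel2\cong B$ (Theorem~\ref{thm:rep}).
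\item Conversely, $\N_\in$ is always a symmetric extension of an elementary extension of the ground model (Theorem~\ref{thm:sym}).
\end{itemize}
We use the calculus of \cite{ge22}, except that the set of instructions may be uncountable. Theorem~\ref{thm:main} requires this (Remark~\ref{rem:countable}).

The proof in \cite{ge22} introduces one instruction per formula and proceeds by induction on formulas, which does not accommodate quantification over all falsity values. We first build the intended model, together with a set of truth values whose closure under quantification comes from overspill in a nonstandard universe. We then add one instruction per set of truth values. This second step adapts Miquel's proof that classical triposes come from classical realizability \cite{miquel}. The converse results rest on Krivine's structure theorem \cite{kr14} and on theorems of Bukovsk\'y \cite{bukovsky} and Grigorieff \cite{grigorieff}.

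\paragraph*{Outline}
Section~\ref{sec:conv} collects the known results that we use and states the main theorems. Section~\ref{sec:pole} builds a pole from a Boolean algebra in a symmetric extension, and Section~\ref{sec:model} computes its theory. Section~\ref{sec:sound} shows that no other theories occur. Section~\ref{sec:sym} completes the comparison with symmetric extensions.

\section{Conventions and reminders}\label{sec:conv}

The ground model $V$ satisfies ZFC. As in \cite{kr14}, we give it a global well-ordering, which is a conservative addition. We speak of generic filters and of Tarski models as if $V$ were countable and transitive; this manner of speaking is eliminated in the usual way. Statements about arbitrary formulas of set theory are schemes.

\subsection{Higher-order formulas on Boolean algebras}

The \emph{higher-order language of Boolean algebras} has one sort for each $n\in\NN$. Sort $0$ carries $0,1,\vee,\wedge,\neg$ and $\neq$, and there is a membership symbol between sorts $n$ and $n+1$. In a Boolean algebra $B$, sort $n$ ranges over the full iterated power set $\pow^n(B)$. Relations and functions of all finite types can be coded using Kuratowski pairs. A \emph{higher-order theory} is a set of sentences of this language. Ultrafilters are proper, so an algebra that has one has at least two elements.

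\subsection{Symmetric extensions}

A \emph{symmetric system} $(\PP,\mathcal G,\mathcal F)$ consists of a complete Boolean algebra $\PP$, a group $\mathcal G$ of automorphisms of $\PP$, and a normal filter $\mathcal F$ of subgroups of $\mathcal G$. A name is \emph{symmetric} if its stabilizer is in $\mathcal F$. For generic $G$, the values of the hereditarily symmetric names form a model of ZF, called a \emph{symmetric extension} of $V$ \cite{jech}. We write $\bv(\cdots)\in\PP$ for the Boolean value of a statement about $V[G]$.

\begin{definition}
$\Tult$ is the set of higher-order sentences $\varphi$ such that every symmetric extension of $V$ satisfies ``$\varphi$ holds in each Boolean algebra that has an ultrafilter''.
\end{definition}

Blass's axiom SVC (\emph{small violations of choice}) says that there is a set $Z$ such that every nonempty set is a surjective image of $\alpha\times Z$ for some ordinal $\alpha$. Given an inner model $M$ and a set $X$, we write $M(X)$ for the least inner model of ZF that includes $M$ and contains $X$.

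\begin{fact}\label{fact:set}
Let $M$ be an inner model of ZFC.
\begin{enumerate}
\item[(a)] \textup{(\cite{bukovsky}; see \cite{ffs}.)} Let $M'\supseteq M$ be a model of ZFC with the same ordinals, and $\mu$ an infinite cardinal of $M$. Suppose that for each $f:\alpha\to\mathrm{Ord}$ in $M'$ there is $F\in M$ with $f(\xi)\in F(\xi)$ and $|F(\xi)|^M\le\mu$ for all $\xi<\alpha$. Then $M'$ is a generic extension of $M$.
\item[(b)] \textup{(\cite{grigorieff}; see \cite[Section 4]{usuba}.)} If $X$ lies in a generic extension of $M$, then $M(X)$ is a symmetric extension of $M$. So is any model $W\supseteq M$ of ZF that has a generic extension in common with $M$.
\item[(c)] \textup{(\cite{blass}, \cite[Section 5]{usuba}.)} In ZF, SVC holds if and only if some forcing forces the axiom of choice, if and only if the universe is a symmetric extension of an inner model of ZFC. Every $L(V_\alpha)$ satisfies SVC.
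\end{enumerate}
\end{fact}

\subsection{The $\lambda_c$-calculus}

Fix a set of \emph{instructions} $\gamma$, some of which are declared \emph{unrestricted}. Terms and stacks are given by
\[ t,u::=x\mid tu\mid\lambda x.t\mid \mathsf{cc}\mid k_\pi\mid\gamma,\qquad \pi::=\omega\mid t\cdot\pi\quad(t\text{ closed}).\]
The set of stacks is $\Pi$. Processes $t\star\pi$, with $t$ closed, evaluate by the rules
\begin{align*}
tu\star\pi&\succ t\star u\cdot\pi, & \lambda x.v\star t\cdot\pi&\succ v[x:=t]\star\pi,\\
\mathsf{cc}\star t\cdot\pi&\succ t\star k_\pi\cdot\pi, & k_{\pi'}\star t\cdot\pi&\succ t\star\pi'.
\end{align*}
A closed term is \emph{proof-like} if it contains no $k_\pi$ and all its instructions are unrestricted. A \emph{pole} is a set $\pole$ of processes such that $p\succ q\in\pole$ implies $p\in\pole$. We regard the choice of instructions as part of the data of a pole.

\subsection{Realizability models}

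The realizability language has relation symbols $\neq,\neps,\notin,\subset$, and a function symbol for each class function $V^n\to V$ definable with parameters. Each closed formula $\varphi$ has a \emph{falsity value} $\fv\varphi\subseteq\Pi$, and $t\Vdash\varphi$ means that $t\star\pi\in\pole$ for all $\pi\in\fv\varphi$. We have $\fv{a\neq b}=\Pi$ if $a=b$ and $\fv{a\neq b}=\emptyset$ otherwise, and
\begin{gather*}
\fv{a\neps b}=\{\pi:(a,\pi)\in b\},\qquad \fv{\forall x\,\varphi}=\textstyle\bigcup_{a\in V}\fv{\varphi[x:=a]},\\
\fv{\varphi\to\psi}=\{t\cdot\pi:t\Vdash\varphi,\ \pi\in\fv\psi\}.
\end{gather*}
We will not need the clauses for $\notin$ and $\subset$. A formula is \emph{realized} if $t\Vdash\varphi$ for some proof-like $t$. A \emph{realizability model} is a Tarski model $\N$ of all realized formulas.

\begin{fact}[\cite{kr01,kr12}; see {\cite[Section 2]{kr21}}]\label{fact:zfe}
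The realized formulas are closed under classical deduction. They include $0\ne1$, all universally quantified implications $a_1=b_1\to\dots\to a_n=b_n\to a=b$ that are true in $V$, and the theory $\ZFe$.
\end{fact}

Here $\ZFe$ consists of the axioms of ZF for $\eps$, with collection and $\varepsilon$-induction but without extensionality, together with axioms saying that $\in$ and $\subset$ are the extensional collapse of $\eps$. Its schemes apply to the whole language. Write $x\simeq y$ for $x\subset y\wedge y\subset x$. Then $\N_\in=(\N/{\simeq},\in)$ is a model of ZF.

In $V$, let $\gimel x=x\times\Pi$ and $\dom x=\{y:\exists\pi\,(y,\pi)\in x\}$. In $\N$, the $\varepsilon$-elements of $\gimel2$ form the \emph{characteristic Boolean algebra}, whose operations are the function symbols for those of $\{0,1\}$. If $F(\bar x)$ is a formula of the ground model, its characteristic function $\langle F(\bar x)\rangle$ takes values in $\gimel2$. We say that $F(\bar x)$ holds \emph{on $b$} if $b\le\langle F(\bar x)\rangle$, and \emph{everywhere} if it holds on $1$. Fact~\ref{fact:zfe} and the clause for $\neps$ give the following rules.
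\begin{itemize}
\item The formulas that hold on $b$ are closed under implications true in $V$. A formula that holds on $b$ and on $\neg b$ holds everywhere. Elements that are equal everywhere are equal.
\item For all $x,y$, some element is equal to $x$ on $b$ and to $y$ on $\neg b$. When $y=0$ we denote it by $bx$.
\item $y\eps\gimel x$ if and only if $y\in x$ everywhere. If $y\eps x$, then $y\in\dom x$ everywhere.
\end{itemize}

\begin{fact}[\cite{kr14}; see {\cite[Section 2]{kr21}}]\label{fact:krivine}
In $\N$ one can define an ultrafilter $\mathcal D$ on $\gimel2$, an inner model $M$ of $\N_\in$, and a surjection $x\mapsto[x]$ from $\N$ onto $M$, such that $M\models F([x_1],\dots,[x_n])$ if and only if $\langle F(\bar x)\rangle\in\mathcal D$. In particular, $M$ is an elementary extension of $V$.
\end{fact}

For each formula $\varphi(\bar x)$, the map $\bar a\mapsto\fv{\varphi(\bar a)}$ is a function symbol, which we write $\fv\varphi$.

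\begin{lemma}\label{lem:same}
In $\N$, if $\fv\varphi(\bar x)=\fv\psi(\bar y)$, then $\varphi(\bar x)\leftrightarrow\psi(\bar y)$.
\end{lemma}
\begin{proof}
Let $e=\{(\Xi,\pi):\pi\in\Xi\subseteq\Pi\}$. For all $\bar a\in V$, the formulas $\varphi(\bar a)$ and $\fv\varphi(\bar a)\neps e$ have the same falsity value. So $\lambda x.x$ realizes both implications between them, uniformly in $\bar a$. The same goes for $\psi$.
\end{proof}

\subsection{Realizability theories}

Let $X_0=\{0,1\}$ and $X_{n+1}=\pow(X_n\times\Pi)$. A higher-order sentence $\varphi$ is translated into a formula $(\gimel2\models\varphi)$ as follows. Quantifiers of sort $n$ are restricted to $\gimel X_n$; we use Krivine's restricted quantifier, whose falsity value is a union over $X_n$. Let $=_0$ be equality. The membership of $x$, of sort $n$, in $y$ becomes ``$x=_nx'\eps y$ for some $x'$ of sort $n$'', and $y=_{n+1}y'$ means that $y$ and $y'$ have the same members in this sense. On first-order sentences, this is the interpretation of \cite{ge22}.

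\begin{definition}
$\Th(\pole)$ is the set of higher-order sentences $\varphi$ such that $(\gimel2\models\varphi)$ is realized.
\end{definition}

It is convenient to view the $\varepsilon$-elements of $\gimel2$ as \emph{atoms}. They have no $\varepsilon$-elements, since $\dom0=\dom1=\emptyset$. By $\varepsilon$-recursion in $\N$, let $x\equiv y$ if either $x$ and $y$ are the same atom, or neither is an atom and each $\varepsilon$-element of either one is $\equiv$ to an $\varepsilon$-element of the other. Let $\Nat=\N/{\equiv}$, with the membership induced by $\eps$.

\begin{lemma}\label{lem:atoms}
$\Nat$ is a model of ZF with atoms, whose schemes hold for all relations definable in $\N$. Its class of pure sets can be identified with $\N_\in$. Moreover, $\N$ satisfies $(\gimel2\models\varphi)$ if and only if, in $\Nat$, the Boolean algebra of atoms satisfies $\varphi$.
\end{lemma}
\begin{proof}
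Extensionality holds by construction. Each other axiom follows from the corresponding one in $\ZFe$; if the witness supplied is an atom, replace it by the constant $2$, which is $\varepsilon$-empty and is not an atom. On hereditarily atom-free elements, $\equiv$ is $\simeq$. By $\varepsilon$-induction and collection, every element is $\simeq$ to such an element. This identifies the pure sets.

Define $i_n$ on $\gimel X_n$ by $i_0(x)=x$ and $i_{n+1}(y)=\{i_n(x):x\eps y\}\in\Nat$. These maps turn $=_n$ and the translated membership into equality and membership. We check inductively that they are onto the iterated power sets of the set of atoms. Let $\chi(x,z)$ express $i_n(x)\notin z$, and in $V$ put $f(z)=\{(x,\pi):x\in X_n,\ \pi\in\fv{\chi(x,z)}\}$. In $\N$ we have $f(z)\eps\gimel X_{n+1}$, and by Lemma~\ref{lem:same}, $i_{n+1}(f(z))$ is the intersection of $z$ with the range of $i_n$.
\end{proof}

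We can now state the main results.

\begin{theorem}\label{thm:main}
For any higher-order theory $\mathcal T$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mathcal T$ contains $\Tult$ and is closed under modus ponens;
\item[(ii)] $\mathcal T=\Th(\pole)$ for some pole $\pole$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rep}
Let $W$ be a symmetric extension of $V$. In $W$, let $B$ be a Boolean algebra with more than two elements that has an ultrafilter. Then some pole in $V$ has a realizability model $\N$ such that $\N_\in\cong W$ and such that, inside $\N$, the algebra $\gimel2$ is isomorphic to $B$.
\end{theorem}

Taking $W=V$, every Boolean algebra of $V$ with more than two elements occurs as $\gimel2$, without acquiring any new subset. The algebra $\{0,1\}$ occurs in forcing models.

Theorem~\ref{thm:main} contains the theorem of \cite{ge22}, apart from the number of instructions. Indeed, the first-order sentences in $\Tult$ are those true in all Boolean algebras with at least two elements. So adding $\Tult$ to a first-order theory of such algebras yields no new first-order consequence.

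\begin{corollary}\label{cor:provable}
Let $\varphi$ be a higher-order sentence. ZFC proves that $(\gimel2\models\varphi)$ is realized for every pole if and only if ZF proves that $\varphi$ holds in every Boolean algebra that has an ultrafilter.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the first condition says that ZFC proves $\varphi\in\Tult$, and this follows from the second. If the second fails, take a model of ZF with a counterexample. For large $\alpha$, it remains a counterexample in $L(V_\alpha)$. By Fact~\ref{fact:set}(c), $L(V_\alpha)$ is a symmetric extension of a model of ZFC, and that model satisfies $\varphi\notin\Tult$.
\end{proof}

\section{Constructing the pole}\label{sec:pole}

In this section and the next, we fix a symmetric system $(\PP,\mathcal G,\mathcal F)$ and hereditarily symmetric names $\dot B,\dot D$, forced to be a Boolean algebra and an ultrafilter on it. We assume that $\mathcal G$ fixes these names and those of the operations. This loses no generality: we can arrange that the names denote $(\{0,1\},\{1\})$ whenever they would not denote such a pair, and shrinking $\mathcal G$ to a member of $\mathcal F$ does not change the hereditarily symmetric names. We also fix a filter $\Phi$ on $\PP$, possibly improper.

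For generic $G$, let $W$ be the symmetric extension, $B=\dot B^G$ and $D=\dot D^G$. Since $(g\dot x)^{gG}=\dot x^G$, none of $V[G],W,B,D$ changes when $G$ is replaced by $gG$ for $g\in\mathcal G$.

\subsection{A nonstandard universe with symmetries}

We work in $V$. Let $S=\{gH:g\in\mathcal G,\ H\in\mathcal F\}$, and call its elements \emph{colours}. The group $\mathcal G$ acts on $S$, with stabilizers in $\mathcal F$. We first transfer this action to a linear order, in the spirit of Freyd's reduction to permutation models \cite{freyd}.

\begin{lemma}\label{lem:order}
There are a linear order $I$ and a partial surjection $c:I\rightharpoonup S$ with the following property. If $J\subseteq I$ is finite and $g\in\mathcal G$ fixes each colour in $c[J]$, then some automorphism $\rho$ of $I$ fixes $J$ pointwise and satisfies $c\circ\rho=g\circ c$.
\end{lemma}
\begin{proof}
Consider the theory of dense linear orders without endpoints, with disjoint dense unary predicates indexed by $S$, every finite union of which has dense complement. By back-and-forth in finite sublanguages, it is consistent, complete and eliminates quantifiers. Let $(I,c)$ be a special model of it. With constants for the points of $J$, the structures $(I,g\circ c)$ and $(I,c)$ are elementarily equivalent special models of the same cardinality. Such models are isomorphic \cite[Section 5.1]{ck}, and an isomorphism is the required $\rho$.
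\end{proof}

Let $\sV$ be the iterated ultrapower of $V$ along $I$ by a nonprincipal ultrafilter $\mathcal U$ on $\NN$ (Gaifman's construction, see \cite[Section 6.5]{ck}). Its elements are the functions $\NN^I\to V$ that depend on finitely many coordinates, modulo the Fubini power of $\mathcal U$ taken in the order of $I$. It is an elementary extension of $V$, and we call the elements of $V$ \emph{standard}. Each element of $\sV$ belongs, in $\sV$, to a standard set. The projections give pairwise distinct nonstandard integers $\nu_i$, for $i\in I$. By permuting coordinates, an automorphism $\rho$ of $I$ induces an automorphism of $\sV$ that fixes the standard elements and sends $\nu_i$ to $\nu_{\rho(i)}$.

Let $\Theta$ be the group of pairs $\theta=(g,\rho)$ with $c\circ\rho=g\circ c$. It acts on $\sV$ through $\rho$, and on $\PP$, names and generic filters through $g$. Applying Lemma~\ref{lem:order} to a finite set of coordinates gives:
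\begin{equation}\label{eq:support}
\parbox{0.85\textwidth}{for all $u_0,\dots,u_n\in\sV$ there is $H\in\mathcal F$ such that every $g\in H$ is the first component of some $\theta\in\Theta$ that fixes $u_0,\dots,u_n$.}
\end{equation}

\subsection{Sections}

In $V[G]$, a \emph{section} is a locally constant map $x$ from the Stone space of $B$ to $\sV$ such that $x(D)$ is standard. By compactness, a section takes finitely many values. Let $\Delta$ be the class of sections. We identify elements of $V$ with constant sections, and let the function symbols act on $\Delta$ pointwise.

A formula of the ground model holds \emph{everywhere} of some sections if it holds in $\sV$ at each point. For $X\in V$, let $\Delta X$ be the set of sections that belong to $X$ everywhere. Thus $\Delta2\cong B$. We will often use the following principle:
\begin{equation}\label{eq:witness}
\text{if }\exists y\,F(\bar x,y)\text{ holds everywhere, then }F(\bar x,y)\text{ holds everywhere for some }y\in\Delta.
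\end{equation}
To see this, split the Stone space into finitely many clopen pieces on which $\bar x$ is constant, and choose a witness on each. On the piece containing $D$, elementarity provides a standard one.

The group $\Theta$ acts on $\Delta$ by composition. This action commutes with the function symbols and preserves the value at $D$. A name $R$ for a set of sections, or of tuples of sections, is \emph{invariant} if $R^{\theta G}=\theta[R^G]$ for all $\theta\in\Theta$ and all generic $G$.

\subsection{Truth values}

Let $K=\prod_{n\in\NN}\beth_n$ and $K_{<n}=\prod_{m<n}\beth_m$. For $k,k'\in\Delta K$, write $k\approx k'$ if $k\res n=k'\res n$ for every \emph{standard} $n$. This relation is preserved by $\Theta$.

A \emph{code} is an invariant name for a subset of $\Delta K$ that is closed under $\approx$. Let $\mathcal C\in V$ be a set of representatives of the codes modulo forced equality, and put
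\[\Sigma=\mathcal C\times K.\]

\begin{definition}
A section $\sigma=(R,k)\in\Delta\Sigma$ is \emph{true} (for $G$) if $k\in R(D)^G$. A section $A\in\Delta\pow(\Sigma)$ is \emph{true} if every section that belongs to $A$ everywhere is true.
\end{definition}

In both cases, a section $x$ is true for $G$ if and only if $\theta x$ is true for $\theta G$. Fix $\bot\in\Sigma$ whose code names the empty set; it is never true. The next proposition is the heart of the construction.

\begin{proposition}\label{prop:arrow}
There is in $V$ a function $\rhd:\pow(\Sigma)\times\Sigma\to\Sigma$ such that, for all generic $G$, all $A\in\Delta\pow(\Sigma)$ and all $\sigma\in\Delta\Sigma$,
\[A\rhd\sigma\text{ is true}\iff(A\text{ is true}\Rightarrow\sigma\text{ is true}).\]
\end{proposition}
\begin{proof}
Fix injections $\iota_n:\pow(K_{<n})\times K_{<n}\to\beth_n$, and define $h:\pow(\Sigma)\times K\to K$ by
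\[h(A,k)_n=\iota_n\bigl(\{l\res n:(Q,l)\in A\},\ k\res n\bigr).\]

\emph{Claim.} Let $A,A'\in\Delta\pow(\Sigma)$ and $k,k'\in\Delta K$ satisfy $A(D)=A'(D)$ and $h(A,k)\approx h(A',k')$. Then $k\approx k'$, and $A$ is true if and only if $A'$ is.

That $k\approx k'$ follows from the injectivity of the $\iota_n$. Suppose that $A'$ is true, and let $\tau=(Q,l)$ belong to $A$ everywhere. Split the Stone space into finitely many clopen pieces on which $A,A',\tau$ are constant. We define $\tau'=(Q',l')$ piece by piece. On the piece containing $D$ we have $A=A'$, and we put $\tau'=\tau$. On any other piece, consider the following set, defined in $\sV$:
\[\{n:\text{there is }(Q',l')\in A'\text{ with }l'\res n=l\res n\}.\]
It contains every standard $n$, because $h(A,k)_n=h(A',k')_n$. By overspill it contains a nonstandard integer, and we let $\tau'$ be a witness for that integer. The section $\tau'$ belongs to $A'$ everywhere, so it is true. Since $Q'(D)=Q(D)$ and $l'\approx l$, the section $\tau$ is true as well. The claim follows by symmetry.

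For standard $A_0\subseteq\Sigma$ and $R_0\in\mathcal C$, consider in $V[G]$ the set of $m\in\Delta K$ such that
\[m\approx h(A',k')\text{ for some }A',k'\text{ with }A'(D)=A_0\text{ and }(A'\text{ is true}\Rightarrow k'\in R_0^G).\]
This set is closed under $\approx$, and each ingredient of its definition is equivariant under $\Theta$. It is therefore named by a code $R_{A_0,R_0}\in\mathcal C$. Put
\[A_0\rhd(R_0,k_0)=(R_{A_0,R_0},\ h(A_0,k_0)).\]
For sections $A$ and $\sigma=(R,k)$, the section $A\rhd\sigma$ is true exactly when $h(A,k)\in R_{A(D),R(D)}^G$. If the truth of $A$ implies that of $\sigma$, this is witnessed by $A'=A$ and $k'=k$. Conversely, given any witnesses $A',k'$, the claim transfers the implication from $A',k'$ to $A,k$.
\end{proof}

\subsection{The pole}

We take one instruction $\gamma_A$ for each $A\subseteq\Sigma$ in $V$, and declare it unrestricted if $\bv(A\text{ is true})\in\Phi$. For $\sigma\in\Sigma$, let $\kappa(\sigma)=\{A\rhd\tau:\sigma\in A\subseteq\Sigma,\ \tau\in\Sigma\}$. In $V$, we interpret each stack by an element of $\Sigma$. We interpret each term by a subset of $\Sigma$, given subsets $\bar A$ for its free variables:
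\begin{align*}
\ds{x_i}(\bar A)&=A_i, & \ds{\gamma_A}&=A,\\
\ds{tu}(\bar A)&=\{\sigma:\ds u(\bar A)\rhd\sigma\in\ds t(\bar A)\}, & \ds{k_\pi}&=\kappa(\ds\pi),\\
\ds{\lambda x.t}(\bar A)&=\{A\rhd\sigma:A\subseteq\Sigma,\ \sigma\in\ds t(\bar A,A)\}, & \ds\omega&=\bot,\\
\ds{\mathsf{cc}}&=\{A\rhd\sigma:\kappa(\sigma)\rhd\sigma\in A\}, & \ds{t\cdot\pi}&=\ds t\rhd\ds\pi.
\end{align*}

\begin{lemma}
The set $\pole=\{t\star\pi:\ds\pi\in\ds t\}$ is a pole.
\end{lemma}
\begin{proof}
We check the four rules. If $\ds u\rhd\ds\pi\in\ds t$, then $\ds\pi\in\ds{tu}$. If $\ds\pi\in\ds{v[x:=t]}$, which equals $\ds v(\ds t)$ by induction on $v$, then $\ds t\rhd\ds\pi\in\ds{\lambda x.v}$. If $\kappa(\ds\pi)\rhd\ds\pi\in\ds t$, then $\ds t\rhd\ds\pi\in\ds{\mathsf{cc}}$. If $\ds{\pi'}\in\ds t$, then $\ds t\rhd\ds\pi\in\kappa(\ds{\pi'})$.
\end{proof}

\section{The theory of the pole}\label{sec:model}

\subsection{A model made of sections}

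For $\Xi\subseteq\Pi$, let $\ds\Xi=\{\ds\pi:\pi\in\Xi\}$. Call $\Xi\in\Delta\pow(\Pi)$ \emph{true} if $\ds\Xi$ is. By \eqref{eq:witness}, this means that $\ds\pi$ is true whenever $\pi\in\Xi$ everywhere.

Let $\N^G$ be the structure with domain $\Delta$ in which the function symbols act pointwise, and in which an atomic formula $\varphi(\bar x)$ holds when $\fv\varphi(\bar x)$ is true. It does not depend on $\Phi$, and each $\theta\in\Theta$ is an isomorphism from $\N^G$ to $\N^{\theta G}$.

The symbol $\neq$ has its intended meaning in $\N^G$. Indeed, if $x=y$, the falsity value contains $\omega$ everywhere, so it is not true. If $x\ne y$, it is empty at some point, so it is vacuously true.

\begin{lemma}\label{lem:truth}
For every formula $\varphi$, we have $\N^G\models\varphi(\bar x)$ if and only if $\fv\varphi(\bar x)$ is true.
\end{lemma}
\begin{proof}
We use induction on $\varphi$. By \eqref{eq:witness}, a section belongs to $\fv{\forall y\,\varphi}(\bar x)$ everywhere if and only if it belongs to $\fv\varphi(\bar x,y)$ everywhere for some $y\in\Delta$. This settles the quantifier case.

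For $\varphi\to\psi$, put $\Xi=\fv\varphi(\bar x)$ and $\Xi'=\fv\psi(\bar x)$. By \eqref{eq:witness}, the sections that belong to $\fv{\varphi\to\psi}(\bar x)$ everywhere are the $t\cdot\pi$ such that $\ds\Xi\subseteq\ds t$ and $\pi\in\Xi'$ everywhere. By Proposition~\ref{prop:arrow}, $\fv{\varphi\to\psi}(\bar x)$ is therefore true if and only if either $\Xi'$ is true or no such $t$ has $\ds t$ true. If some such $\ds t$ is true, then $\Xi$ is true. Conversely, if $\Xi$ is true, the section $t=\gamma_{\ds\Xi}$ has $\ds t$ true.
\end{proof}

\begin{proposition}\label{prop:realized}
A closed formula $\varphi$ is realized if and only if $\bv(\N^G\models\varphi)\in\Phi$.
\end{proposition}
\begin{proof}
Let $A=\ds{\fv\varphi}$. Then $t\Vdash\varphi$ means $A\subseteq\ds t$, and $\bv(\N^G\models\varphi)=\bv(A\text{ is true})$. If this value is in $\Phi$, then $\gamma_A$ is a proof-like realizer.

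For the converse, fix $G$. Let $t$ be a term without any $k_\pi$, such that $A'$ is true for each $\gamma_{A'}$ occurring in $t$. We show by induction on $t$ that $\ds t(\bar A)$ is true for all true sections $\bar A$. We use \eqref{eq:witness} and Proposition~\ref{prop:arrow} throughout, and membership is meant everywhere. Variables and instructions are immediate.
\begin{itemize}
\item If $\sigma\in\ds{tu}(\bar A)$, then $\ds u(\bar A)\rhd\sigma$ and $\ds u(\bar A)$ are true, hence so is $\sigma$.
\item An element of $\ds{\lambda x.t}(\bar A)$ has the form $A'\rhd\sigma$ with $\sigma\in\ds t(\bar A,A')$. If $A'$ is true, so is $\sigma$.
\item An element of $\ds{\mathsf{cc}}$ has the form $A'\rhd\sigma$ with $\kappa(\sigma)\rhd\sigma\in A'$. Suppose that $\sigma$ is not true. Then no section containing $\sigma$ is true, so $\kappa(\sigma)$ is true. Hence $\kappa(\sigma)\rhd\sigma$ is not true, and neither is $A'$.
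\end{itemize}
Consequently, if $t$ is proof-like and $A\subseteq\ds t$, then $\bv(A\text{ is true})$ lies above a finite meet of elements of $\Phi$.
\end{proof}

Taking $\Phi=\{1\}$, we see that each $\N^G$ is a realizability model. In particular, it satisfies $\ZFe$. Its characteristic Boolean algebra is $\Delta2$.

\subsection{The extensional collapse is $W$}

If $y\eps x$ in $\N^G$, then $y\in\dom x$ everywhere, so $y(D)$ has smaller rank than $x(D)$. Thus $\eps$ is well-founded and set-like in $V[G]$, and we can define $\val(x)=\{\val(y):y\eps x\}$. By the axioms of $\ZFe$ for $\in$ and $\subset$, this induces an isomorphism from $\N^G_\in$ onto the range of $\val$.

\begin{lemma}\label{lem:into}
The range of $\val$ is included in $W$.
\end{lemma}
\begin{proof}
Every section lies in some $\Delta V_\alpha$, and this set is closed under $\varepsilon$-elements. Fix $\alpha$. A \emph{presentation} is a finite sequence $e=(\dot b_i,u_i)_{i\le n}$, where each $\dot b_i$ is a name occurring in $\dot B$, each $u_i$ belongs to $V_\alpha$ in $\sV$, and $u_0$ is standard. Its \emph{rank} is that of $u_0$. It is \emph{correct} for $G$ if the $\dot b_i^G$ form a partition of $1$ in $B$ and $\dot b_0^G\in D$. In that case, let $e^G$ be the section with value $u_i$ on $\dot b_i^G$. Every element of $\Delta V_\alpha$ has this form.

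The group $\Theta$ acts on presentations and preserves their rank. Moreover, $\theta e$ is correct for $\theta G$ if and only if $e$ is correct for $G$, and then $(\theta e)^{\theta G}=\theta(e^G)$. By recursion on rank, define names
\[\ulcorner e\urcorner=\bigl\{\bigl(\ulcorner e'\urcorner,\ \bv(e,e'\text{ are correct and }e'^G\eps e^G)\bigr):e'\text{ has smaller rank than }e\bigr\}.\]
By induction, $\ulcorner e\urcorner^G=\val(e^G)$ when $e$ is correct, and $\theta\ulcorner e\urcorner=\ulcorner\theta e\urcorner$. Intersect the subgroup given by \eqref{eq:support} with the stabilizers of the $\dot b_i$. The result is in $\mathcal F$, and each of its elements lifts to some $\theta$ that fixes $e$, hence fixes $\ulcorner e\urcorner$. So all the names $\ulcorner e\urcorner$ are hereditarily symmetric.
\end{proof}

\begin{lemma}\label{lem:definable}
Let $(Q_y)_{y\in Y}\in V$ be a family of invariant names for subsets of $(\Delta\NN)^n$. The relation $\bar m\in Q_{y(D)}^G$, between $y\in\Delta Y$ and $\bar m\in(\Delta\NN)^n$, is definable in $\N^G$.
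\end{lemma}
\begin{proof}
Let $T=\{(\sigma,\gamma_{\{\sigma\}}\cdot\omega):\sigma\in\Sigma\}$. For $\sigma\in\Delta\Sigma$, the falsity value of $\sigma\neps T$ is true exactly when $\{\sigma\}\rhd\bot$ is. So $\sigma\eps T$ if and only if $\sigma$ is true.

For $y\in Y$, let $R_y\in\mathcal C$ name $\{k\in\Delta K:(k_0,\dots,k_{n-1})\in Q_y^G\}$. Put $f(y,\bar m)=(R_y,(\bar m,0,0,\dots))$. The relation is then defined by $f(y,\bar m)\eps T$.
\end{proof}

\begin{proposition}\label{prop:onto}
Suppose that $B$ has more than two elements. Then the range of $\val$ is $W$, and the isomorphism $\Delta2\cong B$ is definable in $\N^G$.
\end{proposition}
\begin{proof}
Call $m\in\Delta\NN$ a \emph{key of colour $s$} if it has exactly one nonstandard value, and this value is $\nu_i$ for some $i$ with $c(i)=s$. There is a nonzero $b\in B\setminus D$. The section equal to $\nu_i$ on $b$ and to $0$ elsewhere shows that there are keys of every colour. If $m$ has colour $s$ and $\theta=(g,\rho)$, then $\theta m$ has colour $gs$.

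Let $Y$ be the set of hereditarily symmetric names of name-rank less than $\alpha$, and let $Z=\{\dot y^G:\dot y\in Y\}$. The set $Z$ is transitive. For large $\alpha$, it contains $B$ and any prescribed element of $W$. Given $y\in\Delta Y$ and a key $m$ of colour $gH$ such that $H$ fixes the name $y(D)$, put
\[d^G(y,m)=(g\cdot y(D))^G.\]
This does not depend on the choice of $g$ in its coset. The partial map $d^G$ has range $Z$, depends on $y$ only through $y(D)$, and satisfies $d^{\theta G}(y,\theta m)=d^G(y,m)$. Also, $\Theta$ fixes $\Delta2$ pointwise. By Lemma~\ref{lem:definable}, the following are therefore definable in $\N^G$:
\begin{enumerate}
\item[(a)] the domain of $d^G$;
\item[(b)] the relation $d^G(y',m')\in d^G(y,m)$;
\item[(c)] the relation ``$d^G(y,m)$ is the element of $B$ that corresponds to $x\in\Delta2$''.
\end{enumerate}
In $\N^G$, (b) is a well-founded relation on the set (a). By recursion in $\ZFe$, it has a Mostowski collapse, a definable map $j$ from (a) to $\N^G_\in$. Since $Z$ is transitive, induction along (b) gives $\val\circ j=d^G$. Hence $Z$ is included in the range of $\val$, which is then $W$ by Lemma~\ref{lem:into}. Composing (c) with $j$ defines the isomorphism.
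\end{proof}

This proves Theorem~\ref{thm:rep}. By Lemma~\ref{lem:atoms}, it also gives, for each higher-order sentence $\varphi$,
\begin{equation}\label{eq:transfer}
\N^G\models(\gimel2\models\varphi)\iff W\models(B\models\varphi).
\end{equation}
This equivalence remains true when $B$ has two elements, since both sides then concern the same finite structures.

\subsection{Obtaining a prescribed theory}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(ii)]
For each $\psi\notin\Tult$, choose a symmetric system $(\PP_\psi,\mathcal G_\psi,\mathcal F_\psi)$ and names $\dot B_\psi,\dot D_\psi$ as in Section~\ref{sec:pole}, for which $\psi$ fails with nonzero Boolean value. Let $\PP=\prod_\psi\PP_\psi$ be the product of the Boolean algebras, let $\mathcal G=\prod_\psi\mathcal G_\psi$, and let $\mathcal F$ be generated by the products of members of the $\mathcal F_\psi$. A generic filter for $\PP$ selects one $\psi$ and a generic filter for $\PP_\psi$, and both give the same symmetric extension. Let $\dot B,\dot D$ name the selected pair. Writing $|\varphi|=\bv(W\models(B\models\varphi))$, we have $|\varphi|=1$ if and only if $\varphi\in\Tult$.

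Let $\Phi$ be the filter generated by the $|\varphi|$ for $\varphi\in\mathcal T$, and build the pole from these data. By Proposition~\ref{prop:realized} and \eqref{eq:transfer}, $\Th(\pole)=\{\varphi:|\varphi|\in\Phi\}$, which contains $\mathcal T$. Conversely, suppose that $|\varphi|\ge|\varphi_1|\wedge\dots\wedge|\varphi_n|$ with all $\varphi_i\in\mathcal T$. Then $\varphi_1\to\dots\to\varphi_n\to\varphi$ is in $\Tult$, so $\varphi\in\mathcal T$.
\end{proof}

\section{The theory of every pole contains $\Tult$}\label{sec:sound}

From now on, $\N$ is any realizability model, and $\mathcal D$ and $M$ are as in Fact~\ref{fact:krivine}. The arguments of this section and the next apply verbatim to all realizability algebras in the sense of \cite{kr12}.

\begin{lemma}\label{lem:partition}
For each set $A$ of $\Nat$, there is an infinite cardinal $\mu$ of $M$ with the following property. For every $Y\in M$ and every $R\subseteq A\times Y$ in $\Nat$, there is $g:Y\to\mu$ in $M$ such that
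\[g(y)=g(y')\ \Longrightarrow\ \forall v\in A\ \bigl((v,y)\in R\leftrightarrow(v,y')\in R\bigr).\]
\end{lemma}
\begin{proof}
Let $a,r\in\N$ represent $A$ and $R$, and let $Y=[w]$. Let $\varphi(x,y,r)$ say that the pair formed by the $\equiv$-class of $x$ and by $[y]$ belongs to the set represented by $r$. In $V$, let $f(w,a,r)$ be the function
\[y\in w\ \longmapsto\ \bigl(\fv\varphi(x,y,r)\bigr)_{x\in\dom a}.\]
In $\N$, put $g_0=f(w,a,r)$. Then $[g_0]$ is a function in $M$ from $Y$ to $[\pow(\Pi)^{\dom a}]$. Let $\mu$ be infinite and at least the cardinality of this last set in $M$; it depends only on $a$. It suffices to show that $[g_0]$ has the required property.

Suppose that $[y],[y']\in Y$ have the same image. Then $b=\langle y,y'\in w\wedge g_0(y)=g_0(y')\rangle$ is in $\mathcal D$. Let $y''$ be $y'$ on $b$ and $y$ on $\neg b$, so that $[y'']=[y']$. If $x\eps a$, then $x\in\dom a$ everywhere. So $\fv\varphi(x,y'',r)=\fv\varphi(x,y,r)$ holds on $b$, and it trivially holds on $\neg b$. By Lemma~\ref{lem:same}, $\varphi(x,y,r)$ is equivalent to $\varphi(x,y'',r)$, and hence to $\varphi(x,y',r)$.
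\end{proof}

We will force over $\Nat$. Forcing with atoms works as in ZF; see for example \cite{bs}.

\begin{lemma}\label{lem:generic}
Let $U$ be $\Nat$ or $\N_\in$, and let $U[H]$ be a generic extension of $U$.
\begin{enumerate}
\item[(a)] Every inner model $M'\supseteq M$ of ZFC in the pure part of $U[H]$ is a generic extension of $M$.
\item[(b)] For every pure set $X\in U[H]$, the model $M(X)$ is a symmetric extension of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\mathbb Q$ be the forcing, and take $\mu$ from Lemma~\ref{lem:partition} for $A=\mathbb Q$. Let $f:\alpha\to\lambda$ be in $M'$, and let $q_0\in H$ force that a name $\dot f$ for it is a function. The relation
\[\{(q,(\xi,\eta)):q\le q_0\text{ forces }\dot f(\xi)=\eta\}\]
yields $g:\alpha\times\lambda\to\mu$ in $M$. In $M$, put
\[F(\xi)=\{\eta<\lambda:g(\xi,\eta')\ne g(\xi,\eta)\text{ for all }\eta'\ne\eta\}.\]
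Then $|F(\xi)|\le\mu$. A condition below $q_0$ that forces $\dot f(\xi)=\eta$ forces no other value, so $f(\xi)\in F(\xi)$. Now apply Fact~\ref{fact:set}(a).

(b) By forcing further, we may assume that $\trcl(\{X\})$ is countable, and so is coded by some $r\subseteq\NN$. Then $M(r)$ satisfies ZFC and contains $X$. Apply (a) and Fact~\ref{fact:set}(b).
\end{proof}

It remains to replace the atoms by pure sets. We follow the method of Jech and Sochor \cite[Chapter 6]{jech}, with Lemma~\ref{lem:partition} standing in for the axiom of choice.

\begin{proposition}\label{prop:js}
If $\N$ satisfies $(\gimel2\models\varphi)$, then in some symmetric extension of $M$, some Boolean algebra with an ultrafilter satisfies $\varphi$.
\end{proposition}
\begin{proof}
Let $n$ bound the sorts in $\varphi$. In $\Nat$, let $P_0$ be the algebra of atoms and $P_{m+1}=\pow(P_m)$. Take $\mu$ from Lemma~\ref{lem:partition} for $A=P_0\cup\dots\cup P_n$. In $M$, let $C$ be the tree of binary sequences of length less than $\mu^+$, ordered by reverse inclusion.

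Let $\mathbb Q$ be the set of finite partial functions from $\NN$ to $P_0\times C$. A condition is strengthened by enlarging its domain and extending its sequences, leaving the atoms unchanged. A generic $H$ gives a surjection $e:\NN\to P_0$ and pairwise distinct sequences $c_i$ of length $(\mu^+)^M$. Put
\[\hat b=\{c_i:e(i)=b\}\quad(b\in P_0),\qquad\hat u=\{\hat v:v\in u\}\quad(u\in P_{m+1}).\]
This maps each $P_m$ bijectively onto a pure set $\hat P_m$. Let $X$ be the tuple formed by $\hat P_0,\dots,\hat P_n$ and by the images of the Boolean operations and of $\mathcal D$. By Lemma~\ref{lem:generic}, $M(X)$ is a symmetric extension of $M$. By Lemma~\ref{lem:atoms}, it suffices to show that for $m<n$, every subset $z\in M(X)$ of $\hat P_m$ belongs to $\hat P_{m+1}$. That is, we must show that $u=\{v\in P_m:\hat v\in z\}$ is in $\Nat$.

The set $z$ is definable from elements of $M$ and finitely many elements of $\trcl(\{X\})$. So $u$ is defined in $\Nat[H]$ by a formula $\chi(v)$ whose parameters are an element of $\Nat$, the map $b\mapsto\hat b$, and $c_0,\dots,c_{r-1}$ for some $r$. The canonical names of these parameters are invariant under the permutations of $\NN$ that fix $0,\dots,r-1$. It follows that
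\begin{equation}\label{eq:restrict}
\text{if $q$ is defined on $0,\dots,r-1$ and decides $\chi(v)$, then $q\res r$ decides it in the same way.}
\end{equation}
Indeed, given $q'\le q\res r$, such a permutation moves the rest of the domain of $q$ off that of $q'$, and so makes $q$ compatible with $q'$.

Identify $C^r\in M$ with the set of conditions that have domain $\{0,\dots,r-1\}$ and atoms $e(0),\dots,e(r-1)$. Lemma~\ref{lem:partition}, applied to $\{(v,p):p\text{ forces }\chi(v)\}$, yields $g:C^r\to\mu$ in $M$. Let $g_{\le p}=\{g(p'):p'\le p\}$, and call $p$ \emph{stable} if $g_{\le p'}=g_{\le p}$ for all $p'\le p$. The stable conditions are dense in $C^r$. Otherwise, the closure of $C^r$ in $M$ would give there a strictly decreasing sequence of $\mu^+$ subsets of $\mu$. So $H$ contains a stable $p$.

Let $v\in u$. By \eqref{eq:restrict}, some $p'\le p$ in $C^r$ forces $\chi(v)$. By stability, each $p''\le p$ in $C^r$ has an extension with the same image under $g$ as $p'$, and this extension forces $\chi(v)$ too. By \eqref{eq:restrict} again, no condition below $p$ forces $\neg\chi(v)$. Therefore $u=\{v\in P_m:p\text{ forces }\chi(v)\}$, which is in $\Nat$.
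\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (ii)$\Rightarrow$(i)]
Closure under modus ponens follows from Fact~\ref{fact:zfe}. If $\varphi\notin\Th(\pole)$, then some realizability model satisfies $(\gimel2\models\neg\varphi)$. By Proposition~\ref{prop:js} and the forcing theorem, its inner model $M$ satisfies $\varphi\notin\Tult$. By elementarity, so does $V$.
\end{proof}

\begin{remark}\label{rem:countable}
Countably many instructions do not suffice for Theorem~\ref{thm:main}. Suppose that $V=L$ and that $\Pi$ is countable. For a singleton $A$, represented by $\gimel1$, the proof of Lemma~\ref{lem:partition} gives $\mu=\aleph_1^M$. The proof of Lemma~\ref{lem:generic}(a), with trivial forcing, then shows that $\aleph_2^M$ is uncountable in $\N_\in$. Here $M$ is the constructible universe of $\N_\in$.

Since higher-order logic over an infinite set interprets second-order arithmetic, some higher-order sentence expresses ``if the algebra is infinite, then $\aleph_2^L$ is uncountable''. This sentence is in the theory of every such pole. It is not in $\Tult$, as one sees by collapsing $\aleph_2$ to $\aleph_0$.
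\end{remark}

\section{Application: realizability models are symmetric extensions}\label{sec:sym}

Theorem~\ref{thm:rep}, applied to the four-element algebra, shows that every symmetric extension has the form $\N_\in$. We now prove the converse.

\begin{theorem}\label{thm:sym}
For every realizability model $\N$, the model $\N_\in$ satisfies SVC and is a symmetric extension of $M$.
\end{theorem}

We will show that the extensional class of $x$ is determined by $[x]$ together with the behaviour of $x$ away from $\mathcal D$, and that there is only a set of such behaviours. We reason inside $\N$.

\subsection{Bisimulation away from the ultrafilter}

In $V$, let $\ell(y,x)=\fv{y\neps x}$. For $b\eps\gimel2$ and $s\eps\gimel\pow(\Pi)$, write $x\xrightarrow{s}_by$ if $y=by$ and, on $b$, we have $y\in\dom x$ and $\ell(y,x)=s$. Such a $y$ is an $\varepsilon$-element of $\gimel(\dom x\cup\{0\})$, so these \emph{transitions} are set-like.

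Define the usual approximations of bisimilarity by recursion on the ordinals of $\N_\in$. Namely, $x\sim_{b,\alpha}x'$ if, for each $\beta<\alpha$, every transition $x\xrightarrow{s}_by$ is matched by a transition $x'\xrightarrow{s}_by'$ with $y\sim_{b,\beta}y'$, and vice versa. These are equivalence relations, and $x\sim_{b,\alpha}bx$, because $x$ and $bx$ have the same transitions.

\begin{lemma}\label{lem:stable}
There are ordinals $\alpha<\alpha'$ such that $\sim_{b,\alpha}$ and $\sim_{b,\alpha'}$ coincide for all $b\notin\mathcal D$.
\end{lemma}
\begin{proof}
We count falsity values, in the spirit of \cite{kr14}. Let $\varphi(b,x,x',z)$ say that $[z]$ is an ordinal and $x\sim_{b,[z]}x'$. Since $\pow(\Pi)$ is a set, there are ordinals $\xi<\xi'$ in $V$ with $\fv\varphi(0,0,0,\xi)=\fv\varphi(0,0,0,\xi')$. The equation
\[\fv\varphi(b,bx,bx',(\neg b)\xi)=\fv\varphi(b,bx,bx',(\neg b)\xi')\]
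is then true in $V$ for $b=0$ and for $b=1$, so it holds in $\N$ for all $b\eps\gimel2$. If $b\notin\mathcal D$, then $[(\neg b)\xi]=[\xi]$ and $[(\neg b)\xi']=[\xi']$. By Lemma~\ref{lem:same}, the ordinals $\alpha=[\xi]$ and $\alpha'=[\xi']$ are as required.
\end{proof}

Fix such an $\alpha$. For $b\notin\mathcal D$, write $\sim_b$ for $\sim_{b,\alpha}$. By the lemma, if $x\sim_bx'$, their transitions match up to $\sim_b$ itself. Write $x\sim x'$ if $x\sim_bx'$ for all $b\notin\mathcal D$.

\begin{lemma}\label{lem:determine}
If $[x]=[x']$ and $x\sim x'$, then $x\simeq x'$.
\end{lemma}
\begin{proof}
The element $\langle x\ne x'\rangle$ is not in $\mathcal D$. It therefore suffices to fix $b\notin\mathcal D$ and to prove the following by $\varepsilon$-induction on $x$: for all $x'$, if $x=x'$ on $\neg b$ and $x\sim_bx'$, then $x\simeq x'$.

Let $y\eps x$ and $s=\ell(y,x)$. Then $x\xrightarrow{s}_bby$, so there is a transition $x'\xrightarrow{s}_by_1$ with $by\sim_by_1$. Let $y'$ be $y_1$ on $b$ and $y$ on $\neg b$. Then $\ell(y',x')=s$ holds on $b$ and on $\neg b$, so $y'\eps x'$ by Lemma~\ref{lem:same}. Moreover, $y=y'$ on $\neg b$ and $y\sim_by'$, so $y\simeq y'$ by the induction hypothesis. Symmetrically, each $y'\eps x'$ is related in this way to some $y\eps x$. Hence $x\simeq x'$.
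\end{proof}

\begin{lemma}\label{lem:small}
Some set meets every class of $\sim$.
\end{lemma}
\begin{proof}
Call a definable equivalence relation \emph{small} if some set meets all its classes. By power set and collection, a relation is small as soon as the class of $x$ is determined by a subset, definable from $x$, of a fixed set.

Each $\sim_{b,\delta}$ is small, by induction on $\delta$. Indeed, by collection, one set $E$ meets all classes of all $\sim_{b,\beta}$ with $\beta<\delta$. The $\sim_{b,\delta}$-class of $x$ is determined by the set of triples $(\beta,s,e)$, with $\beta<\delta$ and $e\eps E$, such that $x\xrightarrow{s}_by\sim_{b,\beta}e$ for some $y$.

By collection again, one set $E$ meets all classes of all $\sim_b$. The $\sim$-class of $x$ is determined by the set of pairs $(b,e)$, with $b\notin\mathcal D$ and $e\eps E$, such that $x\sim_be$.
\end{proof}

\subsection{Small violations of choice}

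\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $E$ be given by Lemma~\ref{lem:small}. For $e\eps E$, let $F_e$ send $[x]$ to the $\simeq$-class of $x$ whenever $x\sim e$. By Lemma~\ref{lem:determine}, this is a partial class function from $M$ to $\N_\in$. The ranges of the $F_e$ cover $\N_\in$.

By collection, there is $\lambda$ such that any two distinct functions $F_e$ already differ on $V_\lambda^M$. Their restrictions to $V_\lambda^M$ form a set $Z$ of $\N_\in$, and
\[(m,\ F_e\res V_\lambda^M)\longmapsto F_e(m)\]
is a partial surjection from $M\times Z$ onto $\N_\in$, definable in $\N$. By collection and comprehension, each nonempty set of $\N_\in$ is then, in $\N_\in$, a surjective image of some $V_\beta^M\times Z$. As $V_\beta^M$ is well-orderable, SVC holds.

By Fact~\ref{fact:set}(c), some generic extension of $\N_\in$ satisfies ZFC. By Lemma~\ref{lem:generic}(a), it is a generic extension of $M$. We conclude by Fact~\ref{fact:set}(b).
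\end{proof}

\begin{corollary}
Let $\psi$ be a sentence of the language of ZF. ZFC proves that $\psi$ is realized for every pole if and only if $\mathrm{ZF}+\mathrm{SVC}$ proves $\psi$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:sym}, SVC is always realized, and hence so are its consequences. Conversely, by Fact~\ref{fact:set}(c), a model of $\mathrm{ZF}+\mathrm{SVC}+\neg\psi$ is a symmetric extension of a model of ZFC. In the latter, Theorem~\ref{thm:rep} gives a pole for which $\psi$ is not realized.
\end{proof}

\section{Concluding remarks}

At every finite order, the only thing that can be proved about $\gimel2$ in general is that it is a Boolean algebra with an ultrafilter. Likewise, the only thing that can be proved about $\N_\in$ is $\mathrm{ZF}+\mathrm{SVC}$. As a source of consistency results over ZF, classical realizability thus has exactly the power of symmetric extensions.

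Two questions remain. First, Geoffroy also asked about $\gimel\NN$, whose higher-order theories we have not classified. Second, our poles are defined semantically and use many instructions with no evaluation rule, so they do not supply useful programs. Remark~\ref{rem:countable} shows that countable calculi can obey further higher-order laws, and we do not know a complete list of them.

\end{document}
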